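# The sparse trace test needs only double transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sparse trace test of Brysiewicz and Burr decides whether a set of roots of a sparse polynomial system is complete, by checking whether its sum depends affine linearly on certain coefficients. The known proofs use sparse resultants in one direction. In the other they use a transposition in the monodromy group, obtained from Esterov's work on discriminants. We give a short proof that uses neither. Complete sets pass by a root bound and Cauchy's estimates, and incomplete sets fail by a single averaging over a doubly transitive group. We also give elementary proofs that the monodromy group is symmetric and that one moving coefficient suffices.

## 1. Introduction

### Statements

Let $T=(\mathbb C^\times)^n$. Let $\mathcal A=(A_1,\dots,A_n)$ be finite subsets of $\mathbb Z^n$ with mixed volume $d>0$. Write $\mathbb C^{\mathcal A}$ for the space of systems $F=(f_1,\dots,f_n)$ with $f_i=\sum_{\alpha\in A_i}c_{i,\alpha}x^\alpha$, and $V(F)$ for the set of roots of $F$ in $T$.

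By Bernstein's theorem [2], the systems with exactly $d$ roots form a dense Zariski open set. They are called *Bernstein-generic*. Over this set the roots are simple and form a $d$-sheeted covering.

Let $E_k$ be the $k$-th elementary symmetric function of the first coordinates of the roots. It is a rational function of the coefficients, and $\tau=E_1$ is the *trace*. With $q_d$ the least common denominator of $E_1,\dots,E_d$, write
$$q_d\prod_{x\in V(F)}(z-x_1)=\sum_{j=0}^d q_jz^j.$$
Define the *depth* of the coefficient $c_{i,\alpha}$ to be
$$w_{i,\alpha}=\max\{r\ge0:\ \alpha+re_1\in\operatorname{conv}A_i\}.$$
The set $\operatorname{offset}(\mathcal A,\delta)$ of [3] indexes the coefficients of depth at most $\delta$.

**Theorem 1 (complete sets).** *Weight each coefficient by its depth. Over the field of rational functions in the coefficients of depth zero, $E_k$ and $q_{d-k}$ are polynomials of weighted degree at most $k$ in the remaining coefficients. In particular, they are independent of the coefficients of depth $>k$, and jointly affine linear in those of depth $>k/2$.*

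Now fix a Bernstein-generic $F$ and a tuple $\mathcal B$ of subsets $B_i\subseteq A_i$, which index the moving coefficients. Let $P=F+\mathbb C^{\mathcal B}$, and let $U\subseteq P$ be its Bernstein-generic part. Let $\Gamma$ be the *monodromy group*: the permutations of $V(F)$ induced by loops in $U$. For $S\subseteq V(F)$, let $\tau_S$ be the sum of the first coordinates of the roots in $S$, regarded as a germ of a holomorphic function on $P$ at $F$.

The two tests of [3] take a nonempty $S\subseteq V(F)$ and choose a random $G\in P$.

- **Test I** applies when $\tau$ is affine linear in the moving coefficients. Continue $\tau_S$ along the segment from $F$ to $G$. Pass if $\tau_S(F)-2\tau_S(\frac{F+G}{2})+\tau_S(G)=0$.
- **Test II** applies when $\tau$ is independent of the moving coefficients. Take any $|S|$ distinct roots of $G$. Pass if their first coordinates sum to $\tau_S(F)$.

By Theorem 1, Test I applies if all moving coefficients have depth $>1/2$, and Test II applies if they all have depth $>1$.

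For a set or tuple of sets, let $L[\,\cdot\,]$ be the lattice generated by differences of points in the same set. The tuple $\mathcal B$ is *abundant* if every $L[B_i]$ has rank $n$. Our hypothesis is
$$\mathcal B\text{ is abundant, and }\ L[B_1\cup\operatorname{supp}f_1,\ \dots,\ B_n\cup\operatorname{supp}f_n]=\mathbb Z^n.\tag{H}$$

**Theorem 2 (incomplete sets).** *Assume* (H).

1. *If $\emptyset\ne S\subsetneq V(F)$, then $\tau_S$ is not the germ of a rational function. In particular, it is not affine linear.*
2. *For almost every $G\in P$, each applicable test passes if and only if $S=V(F)$.*

**Theorem 3 (monodromy).** *Under* (H), *$\Gamma$ is the full symmetric group.*

These statements contain the main results of [3]: respectively Lemma 8 with Theorem 22, Theorem 10, and Theorem 41.

The proofs of the last two results in [3] assume that $\mathcal B$ is abundant, that $L[\mathcal A]=\mathbb Z^n$, and that the fixed coefficients are generic (see §4.2 there). Then (H) holds, since it is enough that the fixed coefficients be nonzero.

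The input lists of the algorithms in [3] ask only that $F$ be Bernstein-generic, but some condition on the fixed coefficients is necessary. For example, take $A_1=\{0,1,2,3,4\}$, $B_1=\{0,2\}$ and $F=x^4-5x^2+4$. The incomplete set $S=\{1,-1\}$ has $\tau_S\equiv0$.

### Previous work

The classical trace test is due to Sommese, Verschelde and Wampler [10], with a shorter derivation in [9]. Related results on affine traces in toric varieties were proved by Weimann [11] using residues.

Brysiewicz and Burr [3] treat complete sets through hidden-variable sparse resultants, the Poisson formula [4], a degree formula and a stretching of the supports. They treat incomplete sets by first proving that $\Gamma$ is symmetric, so that one root in $S$ can be exchanged with one outside it. The required transposition comes from Esterov's monodromy theorem and his results on discriminants [5]. Zariski's theorem then restricts the monodromy to a line.

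Recently Barnhart, Brysiewicz, Burr and Yahl [1] showed that one moving coefficient suffices. Their proof also goes through transpositions. It uses Esterov's results, Khovanskii's irreducibility theorem [8] and Thom's isotopy lemma.

### What is new

Our contribution is the proofs, together with the explicit condition (H) in place of genericity.

The main observation is that **the trace test needs no transposition**. Double transitivity, the easy half of the monodromy computation, is enough. This removes discriminants and the theorems of Esterov, Khovanskii, Zariski and Thom. In the other direction, one inequality replaces the resultants.

Sections 2 and 3 are the entire proof of the sparse trace test. Section 4 proves Theorem 3, which the test no longer needs. Section 5 applies the same method to a single moving coefficient.

Besides Bernstein's theorem, we use only elementary dimension theory, basic complex analysis, and the fact that a nonempty Zariski open subset of an irreducible complex variety is connected and dense in the Euclidean topology.

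Several ideas are borrowed. Studying monodromy through the variety of pairs of roots is Harris's method [7], also used in [3, 5]. That a doubly transitive Galois group excludes nontrivial linear relations among roots is classical; see [6]. Bounding a trace and applying Liouville's theorem is also a classical device. The curve cut out by all equations but one, used in Sections 4 and 5, appears in [5].

## 2. Complete sets: proof of Theorem 1

For $x\in T$ put $M_i(x)=\max_{\alpha\in A_i}|x^\alpha|$. The point $\alpha+w_{i,\alpha}e_1$ lies in $\operatorname{conv}A_i$. Pairing it with $(\log|x_1|,\dots,\log|x_n|)$ gives
$$|x^\alpha|\,|x_1|^{w_{i,\alpha}}\le M_i(x)\qquad(\alpha\in A_i).\tag{1}$$

**Step 1.** *For generic $F$ there are $\varepsilon,R>0$ such that*
$$\max_i\frac{|f_i(x)|}{M_i(x)}\ge\varepsilon\qquad\text{whenever }|x_1|\ge R.\tag{2}$$

Let $W$ be the closure of the image of
$$T\to\mathbb P^1\times\prod_i\mathbb P^{|A_i|-1},\qquad x\mapsto\big(x_1,\ [x^\alpha]_{\alpha\in A_1},\dots,[x^\alpha]_{\alpha\in A_n}\big).$$
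It is irreducible of dimension at most $n$, so $W_\infty=W\cap\{x_1=\infty\}$ has dimension less than $n$. Each $f_i$ is a linear form on its own projective factor. Vanishing at a point of $W_\infty$ thus imposes $n$ independent linear conditions on $F$. Hence a generic $F$ vanishes at no point of $W_\infty$.

The left side of (2) extends to a continuous function on the compact space $W$, and this function is positive on $W_\infty$. This gives (2).

**Step 2.** Fix such an $F$ that is also Bernstein-generic. Let $H=(h_{i,\alpha})$ be a perturbation of the coefficients of positive depth, lying in the polydisc
$$|h_{i,\alpha}|\le r^{w_{i,\alpha}},\qquad r\ge1.$$
If $x$ is a root of $F+H$ with $|x_1|\ge R$, then $F(x)=-H(x)$. So (1) and (2) give
$$\varepsilon\le\sum_{w_{i,\alpha}>0}\big(r/|x_1|\big)^{w_{i,\alpha}}.$$
The right side tends to zero with $r/|x_1|$. Therefore every root of $F+H$ satisfies $|x_1|\le Cr$, with $C$ independent of $H$ and $r$.

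**Step 3.** It follows that $|E_k(F+H)|\le\binom dk(Cr)^k$ on the polydisc, outside a proper algebraic subset. By Riemann's extension theorem, $H\mapsto E_k(F+H)$ is entire. By Cauchy's estimates, its Taylor coefficient at $H^\nu$ is $O(r^{k-w\cdot\nu})$. Letting $r\to\infty$ shows that $\partial^\nu E_k(F)=0$ whenever $w\cdot\nu>k$.

Since $F$ is generic, these derivatives vanish identically. This is the assertion for $E_k$. In particular, $q_d$ involves only coefficients of depth zero, so the assertion also holds for $q_{d-k}=(-1)^kq_dE_k$. ∎

*Remark.* In [3], the $q_j$ are defined as the coefficients of the sparse resultant of $z-x_1,f_1,\dots,f_n$. The two definitions agree up to a constant. Indeed, that resultant is proportional to $\prod_{x\in V(F)}(z-x_1)$ by [4], and its coefficients are coprime because it is a power of an irreducible polynomial involving $z$. This identification serves only to compare the statements.

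## 3. Incomplete sets: proof of Theorem 2

After dividing each equation by a monomial, we may assume that $0\in B_i$ for all $i$. The constant terms can then be changed freely within $P$. Put $N=\dim P$, and write $G=(g_1,\dots,g_n)$ for systems in $P$.

**Lemma 4.** *The variety*
$$Y=\{(x,y,G)\in T^2\times P:\ x\ne y,\ G(x)=G(y)=0\}$$
*is irreducible of dimension $N$, and its projection to $T^2$ is dominant.*

*Proof.* Let $K_i=\{\omega\in T:\omega^\beta=1\text{ for all }\beta\in B_i\}$ and $K=\bigcup_iK_i$.

If $y/x\notin K_i$, then $x^\beta\ne y^\beta$ for some $\beta\in B_i$. Using the coefficients indexed by $0$ and $\beta$, we can prescribe $g_i(x)$ and $g_i(y)$ arbitrarily. So the part $Y_0\subseteq Y$ where $y/x\notin K$ is a bundle of affine spaces of dimension $N-2n$ over a dense open subset of $T^2$. It is irreducible of dimension $N$.

Every component of $Y$ has dimension at least $N$, because $Y$ is defined by $2n$ equations. It therefore suffices to show that $\dim(Y\setminus Y_0)<N$.

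By abundance, $K$ is finite. So $Y\setminus Y_0$ is a finite union of copies of the sets
$$X_\omega=\{(x,G)\in X:\ G(\omega x)=0\},\qquad 1\ne\omega\in K,$$
where $X=\{(x,G)\in T\times P:G(x)=0\}$. Solving for the constant terms gives $X\cong T\times\mathbb C^{N-n}$, which is irreducible of dimension $N$. We need only show that $X_\omega\ne X$.

By (H), some $G\in P$ contains a monomial $x^\alpha$ with $\omega^\alpha\ne1$. Hence $G(\omega x)\ne G(x)$ at some point $x$. Subtracting the constant vector $G(x)$ from $G$ gives a system in $P$ that vanishes at $x$ but not at $\omega x$. ∎

**Corollary 5.** *Let $d\ge2$.*

(a) *$\Gamma$ is doubly transitive.*

(b) *For each nonzero $\gamma\in\mathbb Z^n$, there is a dense Zariski open set $U_\gamma\subseteq U$ over which $x^\gamma$ takes $d$ distinct values on the roots.*

*Proof.* The part of $Y$ above $U$ is the covering space of ordered pairs of distinct roots. It is a nonempty Zariski open subset of $Y$, hence connected. This proves (a).

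By dominance, $x^\gamma=y^\gamma$ defines a proper closed subset of $Y$. It has dimension less than $N$, so it does not dominate $P$. This proves (b). ∎

**Proof of Theorem 2(1).** Label the roots $1,\dots,d$, and let $z_1,\dots,z_d$ be the germs of their first coordinates. Choose $j\notin S$. Its stabilizer $\Gamma_j$ is transitive on the other $d-1$ roots. So each of them lies in $\sigma S$ for the same fraction $|S|/(d-1)$ of the elements $\sigma\in\Gamma_j$. Thus
$$\frac1{|\Gamma_j|}\sum_{\sigma\in\Gamma_j}\tau_{\sigma S}=\frac{|S|}{d-1}\,(\tau-z_j).\tag{3}$$

Suppose $\tau_S$ is rational. Continuation around a loop then leaves it unchanged, so the left side of (3) equals $\tau_S$. Since $\tau$ is rational, so is $z_j$. By transitivity, $z_1=\dots=z_d$. This contradicts Corollary 5(b) with $\gamma=e_1$. ∎

**Proof of Theorem 2(2).** The complete set passes by the assumption on $\tau$ under which each test applies. Let $S$ be nonempty and incomplete.

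*Test I.* Let $\Omega$ be the set of $H\in\mathbb C^{\mathcal B}$ for which the segment $[F,F+H]$ lies in $U$. It is open and star-shaped. Its complement $\{\lambda(G-F):\lambda\ge1,\ G\in P\setminus U\}$ has real dimension at most $2N-1$, hence measure zero.

Continuation along segments makes $\tau_S(F+H)$ holomorphic on $\Omega$. Let $\sum_m p_m(H)$ be its expansion into homogeneous polynomials at $0$. Near $0$,
$$\tau_S(F)-2\tau_S(F+H/2)+\tau_S(F+H)=\sum_{m\ge2}(1-2^{1-m})\,p_m(H).$$
By part (1), some $p_m$ with $m\ge2$ is nonzero. So the left side is a nonzero holomorphic function on the connected set $\Omega$. Its zero set has measure zero.

*Test II.* The product $\prod_{|J|=|S|}\big(\tau_J-\tau_S(F)\big)$ is symmetric in the roots, so it is a regular function on $U$. By part (1), no factor is the zero germ. Hence the product is nonzero at a generic $G$, and then every choice of $|S|$ roots of $G$ fails. ∎

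This completes the proof of the sparse trace test.

## 4. The monodromy group: proof of Theorem 3

We may assume $d\ge2$. By double transitivity, it suffices to find one transposition. We obtain it from a tangent line to a plane curve. Put
$$Z_G=\{x\in T:g_2(x)=\dots=g_n(x)=0\}.$$
We do not need to know that $Z_G$ is irreducible. The following local statement is enough.

**Lemma 6.** *For each $\gamma\ne0$, some $G\in U_\gamma$ has two distinct roots on one holomorphic disc contained in $Z_G$.*

*Proof.* Take a root of $F$. It is simple, so by the implicit function theorem it has a small neighborhood $O$ such that $Z_G\cap O$ is a disc whenever $(g_2,\dots,g_n)$ is near $(f_2,\dots,f_n)$.

Choose distinct $x,y\in Z_F\cap O$ so close together that $y/x$ is not in the finite set $K_1$. Then some $g_1\in f_1+\mathbb C^{B_1}$ vanishes at both points.

Consequently, the conditions that $x,y\in O$ and that $(g_2,\dots,g_n)$ be near $(f_2,\dots,f_n)$ define a *nonempty* Euclidean open subset of $Y$. By Lemma 4, the part of $Y$ above $U_\gamma$ is dense, so it meets this subset. ∎

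**Reduction to a plane curve.** Choose $0\ne\beta\in B_1$, and take $G\in U_\beta$ as in Lemma 6. Define
$$\phi=(x^\beta,g_1):Z_G\to\mathbb C^2,\qquad G_{a,b}=(g_1-ax^\beta-b,\ g_2,\dots,g_n)\in P.$$
With coordinates $(u,v)$ on the plane, the roots of $G_{a,b}$ form the preimage of the line $v=au+b$.

For generic $(a,b)$ we have $G_{a,b}\in U_\beta$, so its $d$ roots have distinct images. The constructible set $\phi(Z_G)$ therefore meets a generic line in exactly $d$ points. Up to finitely many points, it is a reduced plane curve $C$ of degree $d$. Over a dense Zariski open set $\Lambda$ of pairs $(a,b)$, the map $\phi$ identifies the roots of $G_{a,b}$ with $C\cap\{v=au+b\}$.

The curve $C$ is not a union of lines. Indeed, the disc of Lemma 6 maps into a component of $C$ through two distinct points of the line $v=0$. If this component were a line, then $g_1$ would vanish on the whole disc. But $V(G)$ is finite.

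**A simple tangent line.** The rest is the classical argument for plane curves. Let $\ell_a=v-au:C\to\mathbb C$. For all but finitely many $a$, this map is proper of degree $d$, and $\{a\}\times\mathbb C$ meets $\Lambda$.

The slope $s=dv/du$ is nonconstant on some component of $C$. So, for $a$ in a suitable disc of such values, the equation $s=a$ has a fixed positive number of solutions on the smooth part of $C$. These solutions are simple and depend holomorphically on $a$. They are the critical points of $\ell_a$ on the smooth part, and they are nondegenerate because $d\ell_a/du=s-a$.

List these points, followed by the singular points of $C$, as $(u_j(a),v_j(a))$. In both cases $v_j'=au_j'$, since the singular points do not move. Hence the functions $b_j=v_j-au_j$ satisfy
$$b_j'=-u_j.$$
The function $b_j$ thus determines $u_j$ and $v_j$. So the $b_j$ are distinct functions, and we can fix an $a$ at which their values are distinct.

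The fibre of $\ell_a$ over $b_1(a)$ now consists of one simple ramification point and otherwise of smooth unramified points. A sufficiently small circle around $b_1(a)$ in the $b$-line gives a loop in $\Lambda$ that induces a transposition. Hence $\Gamma$ contains a transposition and is the symmetric group. ∎

## 5. One moving coefficient

In this section we drop (H). We assume instead that $L[\mathcal A]=\mathbb Z^n$ and that $\mathcal A$ is *not triangular*, meaning that
$$r_I:=\operatorname{rank}L[(A_i)_{i\in I}]>|I|\qquad\text{for }\emptyset\ne I\subsetneq\{1,\dots,n\}.$$
Take $\mathcal B=\mathcal A$, so that $P=\mathbb C^{\mathcal A}$. Hypothesis (H) was used in only two places, and both are easily replaced.

- **In Lemma 4**, we need $\dim(Y\setminus Y_0)<N$. Split this set according to $I=\{i:y/x\in K_i\}$. This index set is nonempty, and it is proper because $x\ne y$ and $L[\mathcal A]=\mathbb Z^n$. For a given $I$, the pairs $(x,y)$ have dimension at most $2n-r_I$. Each pair imposes $2n-|I|$ independent linear conditions on $G$. So the piece has dimension at most $N+|I|-r_I<N$.
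- **In Lemma 6**, we need $g_1$ to vanish at two distinct points of the disc. Take $g_1=0$.

Thus Lemma 4, Corollary 5, identity (3) and all of Section 4 remain valid. In particular, we recover Esterov's theorem [5, Theorem 1.5] that the monodromy group over $\mathbb C^{\mathcal A}$ is symmetric under these assumptions.

We also obtain a single-coefficient criterion of the kind first proved in [1, Theorem 4.8], again without a transposition.

**Theorem 7.** *Under the assumptions of this section, let $t$ be any one coefficient. For generic $F$ and every $\emptyset\ne S\subsetneq V(F)$, the function obtained from $\tau_S$ by varying only $t$ is not rational.*

*Proof.* We may assume that $d\ge2$ and that $t$ is the constant term of the first equation.

We first express rationality in $t$ by an equation. Clear denominators in $\prod_{J\subseteq V(F)}(z-\tau_J)$, and let $m$ be the degree in $t$ of the resulting polynomial. Suppose $\tau_S$ is rational on the $t$-line through a generic $F$. By Gauss's lemma, its reduced numerator and denominator have degree at most $m$. Hence the Wronskian $\operatorname{Wr}_S$, with respect to $t$, of
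$$1,\ t,\ \dots,\ t^m,\ \tau_S,\ t\tau_S,\ \dots,\ t^m\tau_S$$
vanishes at $F$. The product of the $\operatorname{Wr}_S$ over all nonempty proper $S$ is a single-valued algebraic function on $U$, hence rational. It therefore suffices to show that no $\operatorname{Wr}_S$ vanishes identically.

Suppose one does. Continue it analytically to a system $G\in U_{e_1}$ given by Lemma 6, with distinct roots $x,y$ on a disc $D\subseteq Z_G$. Take $G$ as the base point. All the conjugate Wronskians also vanish, so every $\tau_{\sigma S}$ is rational on the $t$-line through $G$. By transitivity we may assume $x\notin S$.

Identity (3) now shows that the root of $(g_1-b,g_2,\dots,g_n)$ near $x$ has first coordinate $\rho(b)$, for a rational function $\rho$ regular at $0$. Hence $\xi_1=\rho(g_1(\xi))$ for $\xi\in D$ near $x$. By the identity theorem this holds throughout $D$. At $\xi=y$ it gives $y_1=\rho(0)=x_1$, which contradicts $G\in U_{e_1}$. ∎

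The proof of Theorem 2(2) uses only that no nonempty incomplete set has an affine linear trace. So for these supports and generic $F$, each applicable test is correct with *any* nonempty set of moving coefficients.
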